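\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\AQ}{\operatorname{D}}
\newcommand{\LL}{\operatorname{L}}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\dcat}{\mathsf{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lotimes}{\otimes^{\mathrm{L}}}
\newcommand{\vf}{\varphi}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
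\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}

\begin{document}

\title{Rigidity of the cotangent complex via minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vf\colon R\to S$ be a map of commutative noetherian rings, locally of
finite flat dimension. Briggs and Iyengar proved that $\vf$ is locally complete
intersection if one Andr\'e-Quillen functor $\AQ_n(S/R;-)$ with $n\ge1$ is zero
or, for $\vf$ essentially of finite type, if one higher cotangent module has
finite flat dimension. We give a short proof of both results, and remove the
finite type hypothesis. The proof consists of two calculations with the
differential of a minimal model. It needs no Hochschild cohomology, Atiyah
classes or Hopf algebras, and no theorem about homotopy Lie algebras.
\end{abstract}

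\maketitle

\section*{Introduction}

This note gives a short proof of a theorem of Briggs and Iyengar~\cite{BI},
according to which one degree of the cotangent complex suffices to recognise a
locally complete intersection map. Let $\vf\colon R\to S$ be a map of
commutative noetherian rings and $\LL(\vf)$ its cotangent complex. For an
$S$-module $M$ write
\[
\AQ_n(S/R;M)=\hh_n(\LL(\vf)\lotimes_SM)\quad\text{and}\quad
\AQ^n(S/R;M)=\Ext^n_S(\LL(\vf),M)\,.
\]
The map $\vf$ is \emph{locally of finite flat dimension} if $S_\fq$ has finite
flat dimension over $R$ for each prime $\fq$ of $S$.

\begin{theorema}\label{thm:A}
Suppose that $\vf$ is locally of finite flat dimension and that the functor
$\AQ_n(S/R;-)$ is zero for one value of $n\ge1$. Then $\vf$ is locally complete
intersection.
\end{theorema}

With vanishing assumed for all large $n$, this was conjectured by
Quillen~\cite{Qu} and proved by Avramov~\cite{Av99}; Turner~\cite{Tu} gave
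another proof in positive characteristic. See Sch\"urg~\cite{Sc} for recent
progress on Quillen's companion conjecture, in which nothing is assumed about
the flat dimension of $\vf$. The statement for a single $n$ is
\cite[Theorem~A]{BI}.

As in \cite{BI}, it is a consequence of a result on cotangent modules. Represent
$\LL(\vf)$ by a bounded below complex $P$ of projective $S$-modules, and set
\[
\CC_n(\vf)=\coker(P_{n+1}\to P_n)\,.
\]

\begin{theorema}\label{thm:B}
Suppose that $\vf$ is locally of finite flat dimension and that $\CC_n(\vf)$ has
finite flat dimension over $S$ for one value of $n\ge1$. Then $\vf$ is locally
complete intersection.
\end{theorema}

For maps essentially of finite type this is \cite[Theorem~B]{BI}, the main
result of that paper, which settled a question of Avramov and
Herzog~\cite{AHe}. For $\vf$ surjective and $n=1$ it is Vasconcelos' conjecture
on the conormal module, first proved by Briggs~\cite{Br}.

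The argument in \cite{BI} is the only earlier proof of these theorems that we
know. It builds a Hopf algebra structure on Hochschild cohomology with field
coefficients, and shows that a map defined by the universal Atiyah class
intertwines two actions of this algebra. It then passes to the homotopy Lie
algebra, and concludes by quoting a theorem of Avramov and
Halperin~\cite[Theorem~C]{AHa}. We use only the composition product on Ext, and
prove directly the following local result.

\begin{theorema}\label{thm:C}
Suppose that $\vf$ is a local map of finite flat dimension, and let $\ell$ be
the residue field of $S$. If
$\Ext^{\geqslant n}_S(\ell,\ell)\cdot\AQ^1(S/R;\ell)=0$ for some $n$, then $\vf$
is complete intersection.
\end{theorema}

This is modelled on \cite[Theorem~C]{BI}, which concerns surjective maps and the
action of Hochschild cohomology. That version also comes out of our proof; see
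\ref{ch:hochschild}.

Here is the idea, for a surjective map. Let $k[X]$ be the closed fibre of a
minimal model of $\vf$. A variable $e$ of degree one gives a class $\alpha_e$ in
$\AQ^1(S/R;k)$, and a variable $y$ gives a class $\zeta_y$ in $\Ext_S(k,k)$. The
first calculation, Lemma~\ref{le:product}, is an application of the Leibniz
rule: if $\zeta_y\alpha_e=0$, then the monomial $ey$ occurs in the differential
of no variable. It takes the place of Sections~1--5 of \cite{BI}. The second,
Lemma~\ref{le:bounded}, says that if this holds for all $y$ of large degree,
then setting $e=0$ preserves boundedness of homology. Hence $S$ still has finite
projective dimension after one divides $R$ by a longest regular sequence of
minimal generators of the kernel, and this forces the sequence to generate the
kernel.

Several ingredients are borrowed. Proposition~\ref{pr:criterion} is a special
case of the theorem of Avramov and Halperin, and the derivation $\theta$ in
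Lemma~\ref{le:bounded} goes back to the proof of \cite[Proposition~4.2]{AHa}. We
prove what is needed in full, but claim no originality for this step. The use of
K\"ahler differentials of the minimal model to produce radical elements is due
to Briggs~\cite{Br}, following Iyengar~\cite{Iy01}. The comparison map $\lambda$
of \ref{ch:lambda} is mentioned at the end of \cite[\S6]{BI}, but plays no part
in the proofs there. The passage from Theorem~\ref{thm:C} to
Theorems~\ref{thm:B} and~\ref{thm:A} follows \cite[\S\S6--7]{BI}. What is added
here is the direct link, in Lemma~\ref{le:product}, between the simplicial
cotangent complex and the minimal model, and the remark that the hypothesis of
Theorem~\ref{thm:C} passes through regular factorisations.

We take for granted the basic properties of dg modules~\cite{Av98} and of the
cotangent complex~\cite{An,Iy07}. The only other results used without proof are
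the existence of regular factorisations and the fact that a nonzero ideal with a
finite free resolution contains a nonzerodivisor.

\section{Minimal models}\label{se:models}

This section gives a criterion, read off from a minimal model, for an ideal to
be generated by a regular sequence. Here and in the next section $(R,\fm,k)$ is
a noetherian local ring, $I\subseteq\fm$ is an ideal, and $\vf\colon R\to S=R/I$
is the canonical map. Dg algebras are non-negatively graded and strictly
graded-commutative. For a set $X$ of variables of positive degrees, $R[X]$ is
the algebra that is exterior on the odd variables and polynomial on the even
ones.

\begin{chunk}\label{ch:model}
We recall the construction of a \emph{minimal model} of $\vf$; see
\cite[\S7.2]{Av98}. Choose minimal generators $x_1,\dots,x_c$ of $I$, and start
from the Koszul complex $R[X_1]$, where $X_1=\{e_1,\dots,e_c\}$ and
$\partial e_i=x_i$. For each $n\ge2$ adjoin a set $X_n$ of variables of degree
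$n$ whose differentials represent minimal generators of $\hh_{n-1}(R[X_{<n}])$.
The result is a dg algebra $A=R[X]$ with a quasi-isomorphism $A\to S$. Set
\[
F=k\otimes_RA=k[X]\,,\qquad\text{so that}\quad \hh(F)=\Tor^R(k,S)\,.
\]
The differential of $F$ is \emph{decomposable}: for each variable $z$, every
monomial occurring in $\partial z$ has at least two factors. For $z\in X_1$ this
holds because $I\subseteq\fm$. For $z\in X_{n+1}$ write
$\partial z=w+\sum_{y\in X_n}r_yy$ in $A$, with $w\in R[X_{<n}]$ and $r_y\in R$.
Then $\sum r_y\partial y=-\partial w$ is a boundary in $R[X_{<n}]$, so every
$r_y$ lies in $\fm$, by minimality.
\end{chunk}

\begin{chunk}\label{ch:radical}
Let $k[X]$ be a dg algebra with decomposable differential. Call $e\in X_1$
\emph{radical} if, for all variables $y$ of sufficiently large degree, the
monomial $ey$ does not occur in $\partial z$ for any $z\in X$. The name comes
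from the corresponding condition on the homotopy Lie algebra in \cite[\S2]{Br};
we do not need that interpretation.
\end{chunk}

\begin{lemma}\label{le:bounded}
Let $F=k[X]$ be a dg algebra with decomposable differential, and let $e\in X_1$
be radical. If $\hh(F)$ is bounded, then so is $\hh(F/eF)$.
\end{lemma}

\begin{proof}
Note that $\partial e=0$. Set $G=k[X\smallsetminus\{e\}]$, so that
$F=G\oplus eG$, and for $g\in G$ write
\[
\partial g=\bar\partial g+e\,\theta(g)\qquad\text{with $\bar\partial g$ and
$\theta(g)$ in $G$.}
\]
Thus $(G,\bar\partial)\cong F/eF$. The Leibniz rule for $\partial$ shows that
$\theta$ is a derivation of $G$ of degree $-2$, and $\partial^2=0$ shows that it
commutes with $\bar\partial$. The homology sequence of $0\to eG\to F\to G\to0$
contains
\begin{equation}\label{eq:wang}
\hh_{i+2}(G)\xrightarrow{\ \theta\ }\hh_i(G)\xrightarrow{\ e\ }\hh_{i+1}(F)\,.
\end{equation}

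Let $\fn$ be the ideal of $G$ generated by the variables. Decomposability gives
$\theta(G)\subseteq\fn$, so $\theta$ preserves each power of $\fn$. As $e$ is
radical, there is an $m\ge1$ such that $\theta(z)\in\fn^2$ for every variable
$z$ of degree at least $m$. The other variables are killed by $\theta^m$, for
degree reasons. Hence $\theta^m(\fn)\subseteq\fn^2$. When $\theta^{sm}$ is
applied to a product of $s$ elements of $\fn$, in each term of the Leibniz
expansion some factor is differentiated at least $m$ times. Therefore
\[
\theta^{sm}(\fn^s)\subseteq\fn^{s+1}\qquad\text{for all $s\ge1$.}
\]

Now fix any $r\ge0$ with $\hh_i(F)=0$ for all $i>r$. By the last inclusion there
is a $t$ with $\theta^t(G)\subseteq\fn^{r+1}$, and $\fn^{r+1}$ vanishes in
degree $r$. So the map
\[
\theta^t\colon\hh_{r+2t}(G)\longrightarrow\hh_r(G)
\]
is zero. By \eqref{eq:wang} it is also surjective. Thus $\hh_r(G)=0$.
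\end{proof}

\begin{proposition}\label{pr:criterion}
Suppose that $\pdim_RS$ is finite and that, for every minimal model $A$ of
$\vf$, all variables of degree one in $k\otimes_RA$ are radical. Then $I$ is
generated by a regular sequence.
\end{proposition}

\begin{proof}
Among the regular sequences in $I$ that are linearly independent in $I/\fm I$,
choose a longest one, $x_1,\dots,x_g$; it may be empty. Extend it to a minimal
generating set of $I$, and construct $A$ and $F$ from these generators as in
\ref{ch:model}. The homology of $F$ is bounded, since $\pdim_RS$ is finite.
Setting a variable of degree one equal to zero only deletes monomials, so the
differential stays decomposable and the other variables of degree one stay
radical. Applying Lemma~\ref{le:bounded} $g$ times, we find that
$F/(e_1,\dots,e_g)$ has bounded homology.

Set $\bar R=R/(x_1,\dots,x_g)$ and $K=R[e_1,\dots,e_g]$. The map $K\to\bar R$ is
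a quasi-isomorphism and $A$ is semi-free over $K$, so $A\to\bar R\otimes_KA$ is
a quasi-isomorphism. Thus $\bar R\otimes_KA$ is a free resolution of $S$ over
$\bar R$. Its reduction modulo $\fm$ is $F/(e_1,\dots,e_g)$, so
$\Tor^{\bar R}(k,S)$ is bounded. Hence the ideal $\bar I=I\bar R$ has a finite
free resolution over $\bar R$.

If $\bar I\ne0$, then $\bar I$ contains a nonzerodivisor of $\bar R$, by a
theorem of Auslander and Buchsbaum \cite[Corollary~1.4.7]{BH}. By Nakayama's
lemma and prime avoidance, it contains one outside $\fm\bar I$. A lift of this
element to $I$ lengthens the chosen sequence, which is impossible. So
$I=(x_1,\dots,x_g)$.
\end{proof}

\section{Products in Andr\'e-Quillen cohomology}\label{se:products}

In this section we show that a product in Andr\'e-Quillen cohomology detects the
monomial $ey$. Fix a minimal model $A=R[X]$ of $\vf$ and set $F=k\otimes_RA$.
Modules over $S$ are viewed as dg $A$-modules through $A\to S$. As this map is a
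quasi-isomorphism, restriction $\dcat(S)\to\dcat(A)$ is an equivalence of
derived categories.

\begin{chunk}\label{ch:simplicial}
Let $\varepsilon\colon B\to S$ be a simplicial resolution of $S$ by polynomial
$R$-algebras. Since $\vf$ is surjective we may take $B_0=R$. Write $N$ for the
normalised chain complex, that is, the quotient by the degenerate elements. The
cotangent complex is
\[
L=N(S\otimes_B\Omega_{B/R})\,,
\]
and $L_0=0$. The universal derivations of the rings $B_n$ induce an $R$-linear
chain map $\delta\colon NB\to L$.

The shuffle product makes $NB$ a strictly graded-commutative dg $R$-algebra; see
\cite[\S4]{Av99}. The product of $a\in B_p$ and $b\in B_q$ is a signed sum of
terms $s(a)s'(b)$, where $s$ and $s'$ are composites of $q$ and $p$ degeneracy
maps, respectively. If $p,q>0$, then
\[
\delta\big(s(a)s'(b)\big)=\varepsilon(a)\,s'(\delta b)+\varepsilon(b)\,s(\delta a)
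\]
is degenerate. So $\delta$ kills products of elements of positive degree. Being
also $R$-linear and zero on $R$, it is a derivation, where $NB$ acts on $L$
through $S$.
\end{chunk}

\begin{chunk}\label{ch:alpha}
The two face maps $B_1\to R$ are maps of $R$-algebras that agree modulo $I$, so
their difference $\partial$ induces an $R$-linear derivation $B_1\to I/I^2$.
This yields an $S$-linear map
\[
L_1\longrightarrow I/I^2\qquad\text{with}\quad\delta b\longmapsto\partial b+I^2\,.
\]
It vanishes on boundaries, because $\delta(B_2)$ generates $L_2$ and
$\partial^2=0$. For $e\in X_1$, compose it with the map $I/I^2\to k$ that sends
$\partial e$ to $1$ and the other chosen generators of $I$ to $0$. We get a
chain map $L\to\Sigma k$, and so a class
\[
\alpha_e\in\AQ^1(S/R;k)\,.
\]
\end{chunk}

\begin{chunk}\label{ch:lambda}
Since $NB\to S$ is a quasi-isomorphism, there is a map of dg $R$-algebras
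$\iota\colon A\to NB$. Indeed, by induction on the degree of $z\in X$, the
element $\iota(\partial z)$ is a boundary, and one chooses $\iota(z)$ with
$\partial\iota(z)=\iota(\partial z)$.

Let $\dd\colon A\to\Omega$ be the universal $R$-linear derivation. Thus
$\Omega=\bigoplus_{z\in X}A\,\dd z$ is a semi-free dg $A$-module, with
$\partial(\dd z)=\dd(\partial z)$. By \ref{ch:simplicial}, the chain map
$\delta\iota$ is a derivation, so it equals $\lambda\dd$ for a map of dg
$A$-modules
\[
\lambda\colon\Omega\longrightarrow L\,.
\]
We do not need $\lambda$ to be a quasi-isomorphism. All we use is that, since
$\partial\iota(e')=\partial e'$ for $e'\in X_1$, the composite $\alpha_e\lambda$
sends $\dd e$ to $1$, and sends $\dd e'$ to $0$ for every other $e'\in X_1$.
\end{chunk}

\begin{chunk}\label{ch:zeta}
Let $y\in X_j$ with $j\ge2$, and let $W=k\oplus ky$ be the quotient of $F$ by
the ideal generated by $y^2$ and the variables other than $y$. By
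decomposability this ideal contains $\partial F$, so $W$ is a dg $F$-module with
zero differential. The exact sequence
\begin{equation}\label{eq:W}
0\longrightarrow ky\longrightarrow W\longrightarrow k\longrightarrow0
\end{equation}
defines a class in $\Ext_F^{j+1}(k,k)$. Restricting along $A\to F$ gives a class
\[
\zeta_y\in\Ext_A^{j+1}(k,k)\cong\Ext_S^{j+1}(k,k)\,.
\]
\end{chunk}

\begin{lemma}\label{le:product}
Let $e\in X_1$ and $y\in X_j$ with $j\ge2$. If $\zeta_y\alpha_e=0$ in
$\AQ^{j+2}(S/R;k)$, then for every $z\in X$ the coefficient of $ey$ in
$\partial z\in F$ is zero.
\end{lemma}

\begin{proof}
We have $\zeta_y\alpha_e\lambda=0$ in $\dcat(A)$, so by \eqref{eq:W} the
morphism $\alpha_e\lambda\colon\Omega\to\Sigma k$ lifts to $\Sigma W$. As
$\Omega$ is semi-free, there is an $A$-linear chain map $f\colon\Omega\to W$ of
degree $-1$ whose composite with $W\to k$ is homotopic to $\alpha_e\lambda$. The
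homotopy is a map $\Omega\to k$ of degree zero, and $\Omega_0=0$, so it
vanishes. Hence $f(\dd e)=1$, and $f(\dd e')=0$ for every other $e'\in X_1$.

Let $w$ be a monomial of degree $j+1$ with at least two factors. By the Leibniz
rule, $f(\dd w)$ is a signed sum of terms $w'f(\dd v)$, where $v$ is a factor of
$w$ and $w'$ is the product of the other factors. The only monomial of positive
degree that acts nontrivially on $W$ is $y$, and if $w'=y$ then $v$ has degree
one. Therefore $f(\dd w)=0$ unless $w$ is the monomial $ey$, and
$f(\dd(ey))=\pm y$.

Only the variables $z$ of degree $j+2$ need be considered. Let $u\in k$ be the
coefficient of $ey$ in $\partial z$. Since $\fm W=0$, the map $f\dd$ factors
through $F$, where $\partial z$ is a combination of monomials $w$ as above. As
$W$ has zero differential,
\[
0=f(\partial\,\dd z)=f(\dd\,\partial z)=\pm uy\,.
\]
So $u=0$.
\end{proof}

\section{Complete intersection maps}\label{se:ci}

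We now prove Theorem~\ref{thm:C}. The surjective case is already in hand.

\begin{proposition}\label{pr:surjective}
Let $R\to S$ be a surjective map of noetherian local rings with residue field
$k$, and with $\pdim_RS$ finite. If
$\Ext_S^{\geqslant n}(k,k)\cdot\AQ^1(S/R;k)=0$ for some $n$, then the kernel is
generated by a regular sequence.
\end{proposition}

\begin{proof}
In any minimal model, $\zeta_y\alpha_e=0$ for all $e\in X_1$ and all variables
$y$ of large degree. By Lemma~\ref{le:product} every $e\in X_1$ is radical, so
Proposition~\ref{pr:criterion} applies.
\end{proof}

\begin{chunk}\label{ch:factorisation}
Let $\vf\colon(R,\fm,k)\to S$ be a local map of noetherian local rings, $\ell$
the residue field of $S$, and $\wh S$ its completion. By \cite[1.1]{AFH}, the
map $R\to\wh S$ has a \emph{regular factorisation}
\[
R\longrightarrow R'\xrightarrow{\ \vf'\ }\wh S\,.
\]
This means that $R\to R'$ is a flat local map of noetherian local rings,
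$Q=R'/\fm R'$ is regular, and $\vf'$ is surjective. Following \cite{Av99}, $\vf$
is \emph{complete intersection} if the kernel of $\vf'$ is generated by a
regular sequence; this does not depend on the factorisation \cite[3.3]{Av99}. A
map of noetherian rings is \emph{locally complete intersection} if its
localisation at each prime of the target is complete intersection.

We need two standard facts, \cite[3.2]{AFH} and \cite[1.7]{Av99}, whose proofs
we recall.

(1) \emph{If $\vf$ has finite flat dimension, then $\pdim_{R'}\wh S$ is finite.}
Indeed, the complex $Q\lotimes_{R'}\wh S\simeq k\lotimes_R\wh S$ has bounded
homology, and $\ell$ has a finite free resolution over $Q$. So
$\ell\lotimes_{R'}\wh S$ has bounded homology.

(2) \emph{The natural map $\gamma\colon\AQ^i(\wh S/R';\ell)\to\AQ^i(S/R;\ell)$
is injective for $i\ge3$.} Indeed, $\gamma$ is the composite of the right-hand
maps in the Jacobi-Zariski sequences
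\begin{gather*}
\AQ^{i-1}(R'/R;\ell)\longrightarrow\AQ^i(\wh S/R';\ell)
  \longrightarrow\AQ^i(\wh S/R;\ell)\,,\\
\AQ^i(\wh S/S;\ell)\longrightarrow\AQ^i(\wh S/R;\ell)
  \longrightarrow\AQ^i(S/R;\ell)\,.
\end{gather*}
By flat base change, the terms on the left are $\AQ^{i-1}(Q/k;\ell)$ and
$\AQ^i(\ell/\ell;\ell)=0$. The first of these lies in an exact sequence between
$\AQ^{i-1}(\ell/k;\ell)$ and $\AQ^i(\ell/Q;\ell)$. Both vanish, since field
extensions and quotients by regular sequences have no Andr\'e-Quillen cohomology
in degrees above one.
\end{chunk}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Keep the notation of \ref{ch:factorisation}. The map $\gamma$ is restriction of
scalars from $\wh S$ to $S$, followed by composition with the natural morphism
$\LL(\vf)\to\LL(\vf')$ in $\dcat(S)$. So for $\alpha\in\AQ^1(\wh S/R';\ell)$ and
$\zeta\in\Ext^j_{\wh S}(\ell,\ell)$ with $j\ge\max\{n,2\}$ we have
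\[
\gamma(\zeta\alpha)=\zeta|_S\cdot\gamma(\alpha)=0\,.
\]
By (2) this gives $\zeta\alpha=0$. In view of (1),
Proposition~\ref{pr:surjective} applies to $\vf'$.
\end{proof}

The following remark is not used in the proofs of Theorems~\ref{thm:A}
and~\ref{thm:B}.

\begin{chunk}\label{ch:hochschild}
In \cite[Theorem~C]{BI} the hypothesis of Proposition~\ref{pr:surjective} is
weakened to
\[
\HH^{\geqslant n}(S/R;k)\cdot\AQ^1(S/R;k)=0\,,
\]
for the characteristic action of derived Hochschild cohomology. Our proof covers
this as well. Let $A$ be a minimal model and $U$ a semi-free resolution of $A$
over $A\otimes_RA$. Then $U\otimes_Ak$ is a semi-free resolution of $k$ over
$A\otimes_Rk=F$, and adjunction gives
\[
\HH^*(S/R;k)=\hh^*\Hom_{A\otimes_RA}(U,k)
\cong\hh^*\Hom_F(U\otimes_Ak,k)=\Ext^*_F(k,k)\,.
\]
By definition, the characteristic action of $\xi\colon U\to k$ on
$\alpha\colon M\to k$, for $M$ semi-free over $A$, is represented up to sign by
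\[
M\xleftarrow{\ \simeq\ }U\otimes_AM\xrightarrow{\ 1\otimes\alpha\ }U\otimes_Ak
\xrightarrow{\ \xi\otimes1\ }k\,.
\]
This is the composite of $\alpha$ with the restriction to $A$ of the class in
$\Ext_F(k,k)$ corresponding to $\xi$. The classes $\zeta_y$ are such
restrictions, by \ref{ch:zeta}. So the weaker hypothesis also gives
$\zeta_y\alpha_e=0$ for all $y$ of large degree, which is all that the proof of
Proposition~\ref{pr:surjective} uses.
\end{chunk}

\section{Higher cotangent modules}\label{se:modules}

It remains to deduce the global statements. In this section $\vf\colon R\to S$
is a map of noetherian rings, locally of finite flat dimension, $P$ is a bounded
below complex of projective $S$-modules representing $\LL(\vf)$, and
$\CC_n=\coker(P_{n+1}\to P_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a prime $\fq$ of $S$, the complex $P_\fq$ represents the cotangent complex
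of $R_{\fq\cap R}\to S_\fq$, and $(\CC_n)_\fq$ has finite flat dimension over
$S_\fq$. So we may assume that $\vf$ is local. Let $\ell$ be the residue field
of $S$, and consider the quotient complex of $P$
\[
T=(0\longrightarrow\CC_n\longrightarrow P_{n-1}\longrightarrow P_{n-2}
\longrightarrow\cdots)\,.
\]
It is bounded and its terms have finite flat dimension, so there is an integer
$h$ such that
\[
\Ext^i_S(T,\ell)\cong\Hom_\ell(\Tor_i^S(T,\ell),\ell)=0
\qquad\text{for all $i>h$.}
\]
A class $\alpha\in\AQ^1(S/R;\ell)$ is represented by a map $P_1\to\ell$ that
vanishes on boundaries. Since $n\ge1$, it factors through $P\to T$. For
$\zeta\in\Ext_S^j(\ell,\ell)$ with $j\ge h$, the product $\zeta\alpha$ therefore
comes from $\Ext_S^{j+1}(T,\ell)=0$. By Theorem~\ref{thm:C}, $\vf$ is complete
intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $\hh_n(P)=\AQ_n(S/R;S)=0$, the sequence
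\[
P_{n+1}\longrightarrow P_n\longrightarrow P_{n-1}\longrightarrow\CC_{n-1}
\longrightarrow0
\]
is exact. Hence $\Tor_1^S(\CC_{n-1},M)\cong\AQ_n(S/R;M)=0$ for every $S$-module
$M$, and $\CC_{n-1}$ is flat. The exact sequence
$0\to\CC_n\to P_{n-1}\to\CC_{n-1}\to0$ then shows that $\CC_n$ is flat, and
Theorem~\ref{thm:B} applies.
\end{proof}

\begin{chunk}
The proof of Theorem~\ref{thm:B} uses $T$ only as a complex of finite flat
dimension through which all of $\AQ^1(S/R;\ell)$ factors. It therefore also
recovers the result in \cite[\S6]{BI} that a surjective local map of finite
projective dimension, with kernel $I$, is complete intersection if the natural
morphism $\LL(\vf)\to\Sigma(I/\fm I)$ factors through a perfect complex. The
versions for schemes in \cite[\S7]{BI} follow by applying
Theorems~\ref{thm:A} and~\ref{thm:B} on affine open sets.
\end{chunk}

\end{document}
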